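# Purely Infinite Simple Free Product $C^*$-algebras without Crossed Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short, self-contained proof is given of the theorem of Dykema and Rørdam that certain reduced free products with respect to non-unital-support product states on $M_N(\mathbb C)\otimes B$ are simple and purely infinite. It uses only the action on the free product Hilbert space. Their theorem that a separable, unital, simple, purely infinite $C^*$-algebra need not be approximately divisible is deduced from it, with an explicit example.

## Introduction

We give an elementary proof of the main theorem on free products in the paper of K. Dykema and M. Rørdam [6, Theorem 3.1]. That theorem concerns

$$(\mathfrak A,\varphi)=(A,\varphi_A)*(M_N(\mathbb C)\otimes B,\ \varphi_N\otimes\varphi_B),$$

where $\varphi_N$ is a pure state. It says that $\mathfrak A$ is simple and purely infinite under a non-compactness condition called property Q.

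The proof in [6] describes a corner of $\mathfrak A$ as a crossed product by an endomorphism. It analyzes a chain of ideals in the coefficient algebra, proves a comparison property there, and shows that the powers of an associated automorphism are outer. It then applies a criterion resting on work of A. Kishimoto [8] and M. Rørdam [12]. A. Kumjian [10] treats related Cuntz–Pimsner algebras along similar lines, and other classes of free products are covered in [3] and [5]. More recently, results on selflessness by M. Klisse and M. Pagliero [9, Corollary E] and M. Gould [7, Theorem 1] together give the conclusion when one factor has a Haar unitary in the centralizer of its state. Property Q does not provide such a unitary, since it can hold with $A$ and $B$ finite dimensional [6, Proposition 3.3].

None of this theory is needed here. Property Q excludes compact operators from $\mathfrak A$, and therefore a positive element almost attains its norm on a combination $w$ of long words. We multiply $w$ by one explicit element,

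$$r=\sum_{i=1}^N u^{im}\,v\,e_{2i},$$

where $u$ and $v$ are orthogonal words of length two. The result is an isometry that compresses the positive element to an invertible one. This is carried out in §1. In §2 we recover the existence of non-approximately divisible examples [6, Theorem 1.4]. The crossed products of [6, §2] are not considered.

Several ingredients have earlier sources. That words followed by suitable matrix units act as creation operators is from [6], where right actions are also used to move vectors toward long words. Separating words by an aperiodic tail $u^kv$ is a device of J. Cuntz [4]. The commutation of left and right operators on a free product goes back to Voiculescu (see [13, §1.6]). The argument closest to ours in spirit is Gould's [7, Lemma 2.3] for infinitely many free factors. There a polynomial is compressed by null elements taken from factors that do not occur in it. With two factors none is left over, and $r$ serves instead.

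## §1. Purely infinite simple free products

In this section we prove the following theorem. The free factors are unital, and nothing is assumed separable.

**Theorem 1.1** (Dykema and Rørdam [6, Theorem 3.1]). *Let $\varphi_A$ and $\varphi_B$ be states with faithful G.N.S. representations on $C^*$-algebras $A\ne\mathbb C$ and $B$. Let $N\ge2$, and let $\varphi_N$ be the state on $M_N(\mathbb C)$ taking the value $1$ at the matrix unit $e_{11}$. Suppose that $((A,\varphi_A),(B,\varphi_B))$ has property Q. Then the reduced free product*

$$(\mathfrak A,\varphi)=(A,\varphi_A)*(M_N(\mathbb C)\otimes B,\ \varphi_N\otimes\varphi_B)$$

*is simple and purely infinite.*

We first recall the construction of $\mathfrak A$ (see [13, §1.5]) and the meaning of property Q. Put $C=M_N(\mathbb C)\otimes B$ and $\varphi_C=\varphi_N\otimes\varphi_B$, and regard $B$ and the matrix units $e_{ij}$ as lying in $C$. For $X=A,B,C$ write

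$$X^\circ=\ker\varphi_X,\qquad \mathcal H_X=L^2(X,\varphi_X),\qquad \mathcal H_X^\circ=\mathcal H_X\ominus\mathbb C\hat1 .$$

The free product Hilbert space is

$$\mathcal H=\mathbb C\Omega\ \oplus\bigoplus_{\substack{k\ge1,\ X_j\in\{A,C\}\\ X_j\ne X_{j+1}}}\mathcal H^\circ_{X_1}\otimes\cdots\otimes\mathcal H^\circ_{X_k}. \tag{1}$$

We say that the displayed summand has length $k$, begins in $X_1$ and ends in $X_k$. For $X\in\{A,C\}$, let $\mathcal H(X)$ be the sum of the summands, including $\mathbb C\Omega$, that do not begin in $X$. Concatenation, with $\hat 1$ and $\Omega$ read as empty words, identifies $\mathcal H_X\otimes\mathcal H(X)$ with $\mathcal H$, and $x\in X$ acts as $x\otimes1$. These operators generate a $*$-algebra $\mathfrak A_0$ whose norm closure is $\mathfrak A$. The vector $\Omega$ is cyclic and defines the state $\varphi$. We write $\hat x=x\Omega$ and $x^\circ=x-\varphi(x)1$.

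A *reduced word* is a product $x_1\cdots x_k$ of $k\ge1$ letters taken alternately from $A^\circ$ and $C^\circ$. It sends $\Omega$ to $\hat x_1\otimes\cdots\otimes\hat x_k$, and so lies in $\ker\varphi$. For $x\in A\cup C$ we have

$$x\,x_1\cdots x_k=\begin{cases}(xx_1)^\circ x_2\cdots x_k+\varphi(xx_1)\,x_2\cdots x_k&\text{if $x,x_1$ are in the same factor,}\\ x^\circ x_1\cdots x_k+\varphi(x)\,x_1\cdots x_k&\text{otherwise.}\end{cases}\tag{2}$$

In particular, $1$ and the reduced words span $\mathfrak A_0$. Let $W_n$ be the linear span of the reduced words of length at least $n$ whose last letter is in $A^\circ$. By (2),

$$xW_{n+1}\subseteq W_n\qquad(x\in A\cup C,\ n\ge1).\tag{3}$$

Since $A\neq\mathbb C$ acts faithfully on $\mathcal H_A$, we can fix $a\in A^\circ$ with $\varphi(a^*a)=1$.

The same construction, with $B$ in place of $C$, gives the $C^*$-algebra $A*_rB$ on a Hilbert space $\mathcal H_{A*B}$. Let $p_B$ be the projection of this space onto $\mathcal H_B=\mathbb C\Omega\oplus\mathcal H_B^\circ$, and let $\mathcal F_l$ be the sum of its summands that end in $A$. Splitting off a last letter from $\mathcal H_B^\circ$, or appending $\hat1$ when there is none, gives a unitary $V:\mathcal H_{A*B}\ominus\mathcal H_B\to\mathcal F_l\otimes\mathcal H_B$. Below, $\mathcal K$ and $\mathcal B$ denote the compact and the bounded operators.

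**Definition 1.2** ([6, Definition 3.2]). *Property Q* is the condition

$$V(1-p_B)(A*_rB)(1-p_B)V^*\ \cap\ \bigl(\mathcal K(\mathcal F_l)\otimes\mathcal B(\mathcal H_B)\bigr)=\{0\}.$$

We assume property Q for the rest of the section. It enters only through the first of three lemmas.

**Lemma 1.3.** *Neither $A*_rB\subseteq\mathcal B(\mathcal H_{A*B})$ nor $\mathfrak A\subseteq\mathcal B(\mathcal H)$ contains a non-zero compact operator.*

*Proof.* Let $I$ be the ideal of compact operators in $A*_rB$. For $d\in I$, property Q applied to $d^*d$ gives $d(1-p_B)=0$. Thus $I$ annihilates $\mathcal H_A^\circ$, and

$$d\Omega=(da^*)\hat a-d\,(a^*a-1)\Omega=0\qquad(d\in I).$$

Since $I$ is an ideal and $\Omega$ is cyclic, $I=0$.

Let $D\subseteq\mathfrak A_0$ be the algebra generated by $A$ and $B$. The inclusion $\mathcal H_B\subseteq\mathcal H_C$ identifies $\mathcal H_{A*B}$ with $\overline{D\Omega}$, compatibly with the actions of $A$ and $B$. Let $P$ be the projection onto this subspace. We check that compression by $P$ maps $\mathfrak A$ into $A*_rB$.

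The kernel $L$ of $\varphi_N\otimes\mathrm{id}:C\to B$ is a $B$-bimodule, and $C^\circ=B^\circ+L$. Hence $\mathfrak A_0=D+Z$, where $Z$ is spanned by the reduced words having at least one letter in $L$. When (2) is applied with $x\in A\cup B$, such a letter is either untouched or multiplied by an element of $B$. In the latter case it stays in $L$ and the scalar term is zero. The same holds for multiplication on the right, so $DZD\subseteq Z\subseteq\ker\varphi$. Therefore $PZP=0$, and the assertion about compression follows by continuity.

If now $z\in\mathfrak A$ is compact, then $Px^*zyP\in I=0$ for all $x,y\in\mathfrak A$. Hence $\langle z\hat y,\hat x\rangle=0$ for all $x,y$, and $z=0$. ∎

Both $\mathcal H_A^\circ$ and $\mathcal H_C^\circ$ are non-zero, and one of them has dimension at least two. Indeed, if $B\ne\mathbb C$ then $\dim\mathcal H_C=N\dim\mathcal H_B\ge4$. If $B=\mathbb C$ then $\mathcal H_A=\mathcal H_{A*B}$ is infinite dimensional by Lemma 1.3. We may therefore fix reduced words $u$ and $v$ of length two such that

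$$\hat u,\ \hat v\in\mathcal H_C^\circ\otimes\mathcal H_A^\circ\quad\text{are orthonormal.}$$

**Lemma 1.4.** *For every positive $z\in\mathfrak A$ and every $n\ge1$,*

$$\|z\|=\sup\{\varphi(w^*zw)\mid w\in W_n,\ \varphi(w^*w)=1\}.$$

*Proof.* Define an operator $R$ on the summands of (1) by

$$R\xi=\begin{cases}\xi\otimes\hat u&\text{if $\xi$ ends in $A$,}\\ \xi\otimes\hat a\otimes\hat v&\text{if $\xi$ ends in $C$ or $\xi\in\mathbb C\Omega$.}\end{cases}$$

Since $\hat u\perp\hat v$, this is an isometry of $\mathcal H$. The range of $R^n$ lies in $\overline{W_n\Omega}$, so the supremum is at least $\|R^{*n}zR^n\|$.

An element $x\in A\cup C$ acts at the left end of a tensor, where it can add, change or delete one letter. Hence $xR\xi=Rx\xi$ when $\xi$ has length at least two. The same holds when $\xi$ has length one and $\langle x\xi,\Omega\rangle=0$, since then no deletion occurs. So $xR-Rx$ vanishes on $\{\Omega,x^*\Omega\}^\perp$ and has finite rank.

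It follows that $R$ commutes with all of $\mathfrak A$ modulo compact operators, and that $R^{*n}zR^n-z$ is compact. By Lemma 1.3, the quotient map to the Calkin algebra is injective on $\mathfrak A$, and hence isometric on $\mathfrak A$. Thus $\|R^{*n}zR^n\|\ge\|z\|$. The supremum is clearly at most $\|z\|$. ∎

**Lemma 1.5.** *For every finite set $F\subseteq W_1$ there is $r\in\mathfrak A$ such that*

$$(w'r)^*(wr)=\varphi(w'^*w)1\qquad(w,w'\in F).$$

*Proof.* Choose $m\ge1$ so that $F$ lies in the span of the reduced words of length at most $m$ with last letter in $A^\circ$. Put

$$r=\sum_{i=1}^N u^{im}\,v\,e_{2i}.$$

By sesquilinearity it suffices to treat two such words $w,w'$, of lengths $k,k'\in\{1,\dots,m\}$.

In $\mathcal H_C$ we have $\|e_{2i}^*\hat1\|^2=\varphi_N(e_{22})=0$, so $e_{2i}\mathcal H_C\subseteq\mathcal H_C^\circ$. Thus $e_{2i}\mathcal H$ lies in the sum of the summands that begin in $C$. On these, a reduced word with last letter in $A^\circ$ acts by concatenation. For $\eta,\eta'\in\mathcal H$ we therefore have $wr\eta=\sum_i\zeta_i$ and $w'r\eta'=\sum_j\zeta'_j$, where

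$$\zeta_i=\hat w\otimes\hat u^{\otimes im}\otimes\hat v\otimes e_{2i}\eta,\qquad \zeta_j'=\hat w'\otimes\hat u^{\otimes jm}\otimes\hat v\otimes e_{2j}\eta'.$$

The displayed $\hat v$ is preceded by $\ell=k+2im$ letters in $\zeta_i$ and by $\ell'=k'+2jm$ letters in $\zeta_j'$.

Suppose $\ell<\ell'$. Since $k'<\ell$, position $\ell+1$ of $\zeta'_j$ lies within one of the copies of $\hat u$.

- If it is the first position of that copy, then positions $\ell+1,\ell+2$ carry $\hat u$ in $\zeta_j'$ and $\hat v$ in $\zeta_i$.
- If it is the second, then position $\ell+1$ belongs to $\mathcal H_A^\circ$ in $\zeta'_j$ and to $\mathcal H_C^\circ$ in $\zeta_i$.

In both cases $\zeta_i\perp\zeta'_j$. By symmetry this also holds when $\ell>\ell'$.

Since $|k-k'|<m$, we have $\ell=\ell'$ only when $k=k'$ and $i=j$. Also $\hat w\perp\hat w'$ when $k\ne k'$. In all cases, then,

$$\langle wr\eta,w'r\eta'\rangle=\langle\hat w,\hat w'\rangle\sum_{i=1}^N\langle e_{2i}\eta,e_{2i}\eta'\rangle=\varphi(w'^*w)\langle\eta,\eta'\rangle,$$

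because $\sum_ie_{2i}^*e_{2i}=1$. ∎

*Proof of Theorem 1.1.* Let $z\in\mathfrak A$ be positive with $\|z\|=1$. Choose a self-adjoint $y\in\mathfrak A_0$ with $\|z-y\|<1/4$. By (3) there is $n$ such that $yW_n\subseteq W_1$. Lemma 1.4 gives $w\in W_n$ with $\varphi(w^*w)=1$ and $\varphi(w^*zw)>3/4$, so that $\varphi(w^*yw)>1/2$.

Apply Lemma 1.5 to $F=\{w,yw\}$ and put $s=wr$. Then

$$s^*s=1,\qquad s^*ys=(wr)^*(ywr)=\varphi(w^*yw)1 .$$

Hence $s^*zs\ge\frac14 1$, and $x=s(s^*zs)^{-1/2}$ satisfies $x^*zx=1$.

This shows that $\mathfrak A$ is simple. Moreover, $z^{1/2}x$ is an isometry whose range projection lies in $\overline{z\mathfrak Az}$. So every non-zero hereditary $C^*$-subalgebra contains a projection equivalent to $1$. Taking $z=e_{22}\neq1$ shows that $1$ is infinite. Thus $\mathfrak A$ is purely infinite. ∎

## §2. A non-approximately divisible free product

A separable unital $C^*$-algebra is *approximately divisible* [2] if there are unital $*$-homomorphisms $\mu_n$ from $M_2(\mathbb C)\oplus M_3(\mathbb C)$ into it such that $\|[\mu_n(b),x]\|\to0$ for all $b$ and $x$. In [6, Theorem 1.4], purely infinite simple algebras without this property are built by an inductive construction inside a type III factor studied by L. Barnett [1]. Here we show that one of the algebras of §1 is already an example. As in [6], the obstruction is that central sequences are asymptotically scalar in a G.N.S. space. We verify this by the argument of Murray and von Neumann [11] for the free group.

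**Theorem 2.1.** *Let $G$ be the free group on two generators $g,h$, and let $\tau$ be the canonical trace on $C_r^*(G)$. Then*

$$(\mathfrak A,\varphi)=(C^*_r(G),\tau)*(M_2(\mathbb C),\varphi_2)$$

*is separable, unital, simple and purely infinite, and it is not approximately divisible.*

*Proof.* Here $B=\mathbb C$, so $p_B$ has rank one. If $d\in C_r^*(G)$ and $(1-p_B)d(1-p_B)$ is compact, then $d$ is compact on $\ell^2(G)$. Since $d$ commutes with right translations, $\|d\hat\gamma\|$ is independent of $\gamma\in G$, and so $d=0$. Thus property Q holds, and Theorem 1.1 leaves only the last assertion to be proved.

Put $e=e_{21}$, so that $\mathcal H_C^\circ=\mathbb C\hat e$. By (1), $\mathcal H$ has the orthonormal basis $(\hat\omega)_{\omega\in\Lambda}$, where

$$\Lambda=\{\gamma_0e\gamma_1\cdots e\gamma_k\mid k\ge0,\ \gamma_j\in G,\ \gamma_j\ne1\text{ for }0<j<k\}.$$

Right multiplication by $\gamma\in G$ permutes $\Lambda$ and preserves the set of words that begin with $e$. The resulting group of unitaries commutes with $G$ and with $e$, hence with $\mathfrak A$. Consequently, conjugation by $\gamma$ on $\Lambda$ defines a unitary $U_\gamma$ satisfying $U_\gamma\hat x=\gamma x\gamma^{-1}\Omega$ for all $x\in\mathfrak A$.

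Let $S\subseteq\Lambda$ consist of the words for which the reduced form of $\gamma_0$ begins with $g^{\pm1}$. Inspection of first letters shows that

$$S\cup gSg^{-1}=\Lambda\setminus\{1\},\qquad\text{and}\qquad S,\ hSh^{-1},\ h^{-1}Sh\ \text{ are pairwise disjoint.}\tag{4}$$

Let $(x_n)$ be a bounded sequence in $\mathfrak A$ that asymptotically commutes with $g$ and $h$, and put $\xi_n=\hat x_n-\varphi(x_n)\Omega$. Then $\xi_n\perp\Omega$, and $\|U_\gamma\xi_n-\xi_n\|\to0$ for every $\gamma\in G$. For $T\subseteq\Lambda$ put $\nu_n(T)=\sum_{\omega\in T}|\langle\xi_n,\hat\omega\rangle|^2$. We have $\nu_n(\gamma S\gamma^{-1})-\nu_n(S)\to0$, so (4) gives

$$3\nu_n(S)-o(1)\le\|\xi_n\|^2\le2\nu_n(S)+o(1).$$

Hence $\xi_n\to0$.

Suppose that homomorphisms $\mu_n$ as above exist. For $b,c\in M_2(\mathbb C)\oplus M_3(\mathbb C)$, take $x_n=\mu_n(c)$. Then

$$|\varphi(\mu_n(bc))-\varphi(\mu_n(b))\varphi(\mu_n(c))|=|\langle\mu_n(b)\xi_n,\Omega\rangle|\to0 .$$

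Any cluster point of the states $\varphi\circ\mu_n$ is therefore a character of $M_2(\mathbb C)\oplus M_3(\mathbb C)$. This algebra has no characters, a contradiction. ∎
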